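\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\P{\mathcal P}
\def\G{\mathcal G}
\def\A{\mathcal A}
\def\O{\mathcal O}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\lk{\mathrm{lk}}
\def\re{\mathrm{Re}}
\def\den{\mathrm{den}}

\begin{document}

\title[Linking and Alexander polynomials]{Linking, zeta functions and the zeros of Alexander polynomials for modular knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the knot types of long periodic orbits of the modular flow to the zeta functions of Selberg and Riemann. For a set of orbits of density one, the Alexander polynomial, rescaled near $1$, converges on a half-plane to an explicit product of these functions. Its zeros in that half-plane converge to the non-trivial zeros of the Riemann zeta function, translated by $1$. We also find the exact asymptotic size of the largest zero and of the dilatation of the monodromy. For the modular flow, this answers a problem of Dehornoy on the asymptotic behaviour of the Alexander polynomial.
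\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Alexander polynomial of a long periodic orbit of the modular flow. We show that, for almost all orbits, this polynomial has a scaling limit built from the Selberg and Riemann zeta functions. We also determine the asymptotic size of its largest zero and of the dilatation of the monodromy.

These results belong to a programme begun by Arnold \cite{arnold}, who identified the helicity of a volume-preserving flow with the average asymptotic linking number of its trajectories. Signatures \cite{GG} and Vassiliev invariants \cite{BM} obey similar limit theorems, and for ergodic flows their limits are functions of the helicity. Coles and Sharp \cite{CS}, building on Contreras \cite{contreras}, recovered the helicity of an Anosov flow from the linking numbers of its periodic orbits.

In the introduction to \cite{deh-zeros}, Dehornoy posed the corresponding problem for the Alexander polynomial and its zeros: find their asymptotic behaviour along long orbits, and decide whether it is governed by the helicity. For Lorenz knots, he also asked how the zeros are distributed \cite[Question 5]{deh-survey}. The best result we know of is Theorem A of \cite{deh-zeros}. It says that, for a Lorenz knot of genus $g$ and braid index $b$, every zero $t$ satisfies
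\begin{equation}\label{eq:dehornoy}
(2g)^{-4/(b-1)}\le |t|\le (2g)^{4/(b-1)}.
\end{equation}
The dilatation is bounded for certain subfamilies in \cite{deh-small}. Neither result identifies a limit. (See also \cite{KMP} on Alexander polynomials of modular knots, and \cite{DT} on the zeros for random positive $3$-braids.)

Our setting is as follows. The modular flow is the geodesic flow on $\mathrm{PSL}_2(\Z)\backslash \mathrm{PSL}_2(\mathbb R)$, which is the complement of a trefoil in $S^3$. Its periodic orbits are called \emph{modular knots}, and Ghys \cite{ghys} showed that they are the Lorenz knots. Let $\P$ be the set of prime periodic orbits, let $\ell(\gamma)$ be the period of $\gamma\in\P$, and put $\P_T=\{\gamma\in\P:\ell(\gamma)\le T\}$. A set $\G\subset\P$ has \emph{density one} if $\#(\G\cap\P_T)/\#\P_T\to1$ as $T\to\infty$.

Every $\gamma\in\P$ is a fibred knot. We write $b(\gamma)$ for its braid index and $\Delta_\gamma$ for its Alexander polynomial, normalised to be a polynomial with $\Delta_\gamma(0)=1$. Let $\zeta$ be the Riemann zeta function and let
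\[
Z(s)=\prod_{\gamma\in\P}\prod_{k=0}^\infty\left(1-e^{-(s+k)\ell(\gamma)}\right)
\]
be the Selberg zeta function. Both are continued meromorphically. The first main theorem identifies the scaling limit.

\begin{theorem}\label{thm:limit}
There is a set $\G\subset\P$ of density one such that, as $\ell(\gamma)\to\infty$ with $\gamma\in\G$,
\[
\frac{\Delta_\gamma(2^{-z/b(\gamma)})}{1-2^{-z/b(\gamma)}}
\longrightarrow
\frac{Z(z/2)}{Z(z/2+1)}\,\frac{\zeta(z-1)}{\zeta(z)},
\]
uniformly on compact subsets of $\{\re\, z>1\}$.
\end{theorem}

The zeros of the limit in this half-plane are exactly the points $1+\rho$, where $\rho$ is a non-trivial zero of $\zeta$. This has the following consequence.

\begin{corollary}\label{cor:riemann}
Let $U$ be a disc whose closure lies in $\{\re\,z>1\}$ and whose boundary avoids the points $1+\rho$. For all but finitely many $\gamma\in\G$, the number of zeros of $z\mapsto\Delta_\gamma(2^{-z/b(\gamma)})$ in $U$ equals the number of points $1+\rho$ in $U$, counting multiplicities. In particular, the Riemann hypothesis holds if and only if all the limit points in $\{\re\,z>1\}$ of these zeros have real part $3/2$.
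\end{corollary}

The zeros furthest from the unit circle are not the ones seen in Corollary \ref{cor:riemann}, and a second theorem is needed to locate them. Let $\lambda_H(\gamma)$ be the largest modulus of a zero of $\Delta_\gamma$. Let $\lambda(\gamma)$ be the \emph{dilatation} of the monodromy, that is, the largest stretch factor of a pseudo-Anosov piece, or $1$ if there is none. Finally, let $z_0=2.478\ldots$ be the solution in $(2,\infty)$ of
\[
\zeta(z_0-1)=2\zeta(z_0).
\]

\begin{theorem}\label{thm:dilatation}
As $\ell(\gamma)\to\infty$ with $\gamma\in\G$, both $\lambda_H(\gamma)^{b(\gamma)}$ and $\lambda(\gamma)^{b(\gamma)}$ converge to $2^{z_0}=5.57\ldots$. Equivalently,
\[
\lim \ell(\gamma)\log\lambda_H(\gamma)=\lim \ell(\gamma)\log\lambda(\gamma)=\frac{\pi^2z_0}{3}.
\]
\end{theorem}

For comparison, (\ref{eq:dehornoy}) allows $\lambda_H^b$ to grow like the fourth power of the genus. The theorems also show what part the helicity plays. Up to sign, the helicity of the modular flow with normalised volume is $\mathcal H=3/2\pi^2$. We shall see that $b(\gamma)/\log 2\sim2\mathcal H\ell(\gamma)$ on $\G$. Thus the helicity fixes the scale of the limit, while the limit itself involves the periods of all the orbits.

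Our method comes from \cite{CS}. There, a linking number is written as the integral of a singular kernel against orbital measures. Equidistribution handles the regular part, and a uniform estimate on the orbital measures handles the singularity. We apply this with one orbit held fixed and with the cusp as the singularity. It gives
\[
\frac{\lk(\gamma,\gamma')}{\ell(\gamma)}\longrightarrow\mathcal H\,\ell(\gamma')
\]
for each $\gamma'\in\P$. We then prove an exact formula
\[
\frac{1-t^p}{1-t}\,\Delta_\gamma(t)=\prod_{\gamma'}\left(1-t^{\lk(\gamma,\gamma')}\right)\sum_y t^{E_\gamma(y)},
\]
stated precisely as Theorem \ref{thm:formula}. The sum runs over rational numbers, which label trajectories from the cusp to itself. In the limit, the product gives the Selberg factor and the sum gives the Riemann factor. Expressions for Alexander polynomials in terms of periodic orbits go back to Franks \cite{franks}.

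The paper is arranged as follows. Section \ref{sec:background} recalls the coding of modular knots and the facts we need about continued fractions and zeta functions. Section \ref{sec:equi} contains the equidistribution results and constructs $\G$. In Section \ref{sec:group}, we use the knot group to prove the exact formula and to bound the dilatation. In Section \ref{sec:zeta}, we prove Theorem \ref{thm:dilatation}, and we deduce Theorem \ref{thm:limit} from a uniform bound, Theorem \ref{thm:bound}. That bound is established in Section \ref{sec:proof}.

\section{Modular knots and continued fractions}\label{sec:background}

Define $\tau:(0,\infty)\setminus\{1\}\to(0,\infty)$ by
\[
\tau(x)=\begin{cases} x/(1-x)&\text{if }x<1,\\ x-1&\text{if }x>1,\end{cases}
\]
and attach the letters $L$ and $R$ to the two cases. Each branch is an increasing bijection onto $(0,\infty)$. The map $x\mapsto1/x$ commutes with $\tau$ and exchanges the letters. A rational point reaches $1$ in finitely many steps, and its itinerary up to that time determines it.

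The classical coding \cite{series} identifies $\P$ with the set of periodic orbits of $\tau$. Hence it identifies $\P$ with the set of primitive cyclic words
\begin{equation}\label{eq:word}
R^{a_1}L^{a_2}\cdots R^{a_{2b-1}}L^{a_{2b}},\qquad b\ge1,\quad a_i\ge1.
\end{equation}
For $\gamma\in\P$, let $\O=\{x_1<\cdots<x_n\}$ be the corresponding orbit of $\tau$. Let $p$ be the number of its points in $(0,1)$, and define a permutation $\pi$ by $\tau(x_i)=x_{\pi(i)}$. The \emph{Lorenz braid} of $\gamma$ joins $i$ to $\pi(i)$ by a straight strand, with the first $p$ strands passing over the others at every crossing.

\begin{proposition}[\cite{ghys}, \cite{BW}, \cite{FW}]
Up to mirror image, $\gamma$ is isotopic in $S^3$ to the closure of its Lorenz braid, and the same holds for a union of orbits. The knot $\gamma$ is fibred, and its braid index is the number $b$ in (\ref{eq:word}).
\end{proposition}

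We orient $S^3$ so that Lorenz links have positive linking numbers.

A \emph{run} in an orbit of $\tau$ is a maximal block of consecutive points on the same side of $1$. We call the first point of a run a \emph{turning point}. Write $y^*=\max\{y,1/y\}$. The turning points $y_1,\ldots,y_{2b}$ of $\gamma$ include $x_1$ and $x_n$. They satisfy
\begin{equation}\label{eq:length}
y_i^*=[a_i;a_{i+1},\ldots],\qquad \prod_{i=1}^{2b}y_i^*=e^{\ell(\gamma)/2}.
\end{equation}
Since $y_i^*y_{i+1}^*>2$, we have $b\le\ell(\gamma)$. Similarly, if $y\in\Q\cap(0,1)$ has turning points $y=y_1,\ldots,y_m$, then the $y_i^*$ are the complete quotients of $1/y=[k_1;\ldots,k_m]$, with $k_m\ge2$. Their product is the denominator $\den(y)$.

For $y>0$, let $H(y)=H_\gamma(y)$ be the number of points of $\O$ strictly between $1$ and $y$. For $y\in\Q\cap(0,1)$ as above, put
\[
E(y)=E_\gamma(y)=\sum_{i=1}^mH_\gamma(y_i),
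\]
and put $E(1)=0$. Since $\tau$ permutes $\O$, we have, for every $u>0$,
\begin{align}
\#(\O\cap(u,u+1])&=\#\{x\in\O:x<1,\ \tau(x)>u\},\label{eq:countR}\\
\#(\O\cap[u/(1+u),u))&=H(u+1).\label{eq:countL}
\end{align}
The number in (\ref{eq:countR}) is at least $b$ if $u\le1$, and the number in (\ref{eq:countL}) is at least $H(2)=b$ if $u\ge1$. In particular, $E(y)\ge b$ for $y<1$.

The next lemma is a form of the usual crossing count for Lorenz links \cite{BW}, \cite{simon}.

\begin{lemma}\label{lem:linking}
If $\gamma'\ne\gamma$ then $\lk(\gamma,\gamma')=\sum_yH_\gamma(y)$, summed over the turning points of $\gamma'$.
\end{lemma}

\begin{proof}
By (\ref{eq:countR}), the strand of $\gamma'$ starting at a point $x>1$ passes under $\#(\O\cap(\tau(x),x))$ strands of $\gamma$. These are all the crossings of $\gamma'$ under $\gamma$. A run from a turning point $y>1$ to the next turning point $y'<1$ therefore contributes $H_\gamma(y)+H_\gamma(y')$.
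\end{proof}

For a string of digits $a=(a_1,\ldots,a_m)$, let $Q(a)$ be the numerator of $[a_1;\ldots,a_m]$. It is an increasing affine function of each digit. It satisfies $Q(a)\ge a_1\cdots a_m$ and $Q(aa')\le2Q(a)Q(a')$, and it tends to infinity uniformly with $m$. Let $\mu$ be the Gauss measure on digit sequences, under which $[a_1;a_2,\ldots]$ has density $1/(x(x+1)\log2)$ on $(1,\infty)$. We identify a string with its cylinder set. Then
\begin{equation}\label{eq:gibbs}
\frac1{3Q(a)^2}\le\mu(a)\le\frac2{Q(a)^2},
\qquad
Q(a)\le e^{\ell(\gamma)/2}\le2Q(a),
\end{equation}
where, in the second pair of inequalities, $a$ is the string in (\ref{eq:word}). These facts, and the following one, can be found in Chapter 1 of \cite{IK}.

\begin{proposition}[L\'evy]\label{prop:mixing}
There are $C>0$ and $0<\kappa<1$ such that
\[
|\mu(A\cap B)-\mu(A)\mu(B)|\le C\kappa^d\mu(A)\mu(B)
\]
whenever $d\ge1$, $A$ depends only on $a_1,\ldots,a_k$, and $B$ depends only on $a_{k+d},a_{k+d+1},\ldots$.
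\end{proposition}

We also need two facts from the spectral theory of the modular surface; see Chapters 10 and 11 of \cite{iwaniec}.

\begin{proposition}[Selberg]\label{prop:selberg}
We have $\#\P_T\sim e^T/T$. The function $Z$ is holomorphic for $\re\,s>1/2$, and its only zero there is a simple zero at $s=1$.
\end{proposition}

\section{Equidistribution and linking numbers}\label{sec:equi}

The following theorem contains everything we need to know about a typical orbit. Part (i) is equidistribution and part (ii) controls the cusp. Part (iii) will be used only for the lower bound in Theorem \ref{thm:dilatation}.

\begin{theorem}\label{thm:equi}
There is a set $\G\subset\P$ of density one with the following properties, where $b=b(\gamma)$.
\begin{enumerate}
\item[(i)] As $\ell(\gamma)\to\infty$ in $\G$, we have $\ell(\gamma)/b\to\pi^2/(3\log2)$, and $H_\gamma(y)/b\to\log_2y^*$ locally uniformly on $(0,\infty)$.
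\item[(ii)] For each $0<\delta<1$, all but finitely many $\gamma\in\G$ satisfy
\[
\min\{H_\gamma(k),H_\gamma(1/k)\}\ge(1-\delta)\,b\log_2k
\]
for all integers $1\le k\le b^{1-\delta}$.
\item[(iii)] Each non-trivial finite combination $X(\gamma)=\sum c_yE_\gamma(y)$, with $y\in\Q\cap(0,1)$ and $c_y\in\Z$, vanishes for only finitely many $\gamma\in\G$.
\end{enumerate}
\end{theorem}

By (i), (\ref{eq:length}) and Lemma \ref{lem:linking}, we have $b\to\infty$ and
\begin{equation}\label{eq:linking-limit}
\frac{\lk(\gamma,\gamma')}{b}\to\frac{\ell(\gamma')}{2\log2},\qquad
\frac{E_\gamma(y)}{b}\to\log_2\den(y),
\end{equation}
for each fixed $\gamma'$ and $y$. Also, $x_1\to0$ and $x_n\to\infty$.

We prepare for the proof with two lemmas. The first transfers estimates from $\mu$ to $\P$.

\begin{lemma}\label{lem:transfer}
The number of $\gamma\in\P_T$ with $b(\gamma)<T/20$ is $o(\#\P_T)$. If $B_b$ is a set of strings of length $2b$ and $\mu(B_b)=O(b^{-3})$, then the orbits represented by strings in $\bigcup_bB_b$ have density zero.
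\end{lemma}

\begin{proof}
If $\ell(\gamma)\le T$ then $a_1\cdots a_{2b}\le e^{T/2}$. There are at most $e^{3T/4}\zeta(3/2)^{2b}$ such strings, and the sum of this over $b<T/20$ is $O(e^{7T/8})$.

By (\ref{eq:gibbs}), a string representing an element of $\P_T$ has measure at least $e^{-T}/3$. So the sets $B_b$ with $b\ge T/20$ account for at most $3e^T\sum_{b\ge T/20}\mu(B_b)=O(e^T/T^2)$ elements of $\P_T$. Now apply Proposition \ref{prop:selberg}.
\end{proof}

\begin{lemma}\label{lem:concentration}
Given $0<\delta<1$ and $m\ge1$, there are $c,C>0$ with the following property. Let $U$ be a set of strings of length $m$, and let $N_U$ count the occurrences in $(a_1,\ldots,a_{2b})$ of elements of $U$ that start at an odd position. Then
\[
\mu\{|N_U-b\mu(U)|>\delta b\mu(U)\}\le Ce^{-cb\mu(U)}.
\]
The same holds for even positions.
\end{lemma}

\begin{proof}
Split the positions into $d$ progressions of difference $2d$, each with $b/d+O(1)$ members. By Proposition \ref{prop:mixing}, we can choose $d$, depending only on $\delta$ and $m$, so that the following holds. The conditional probability of an occurrence at a given position, given what happens at the earlier positions of its progression, is within a factor $1\pm\delta/4$ of $\mu(U)$. The count along each progression is then stochastically bounded above and below by binomial variables, and Chernoff's inequality gives the result.
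\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Since $H$ is monotone on each side of $1$, it is enough to treat rational $y$ in (i). The theorem then consists of countably many requirements, obtained by fixing $y$ and a tolerance, or $\delta$, or $X$. By a diagonal argument, it suffices to show that each requirement holds on a set of density one.

\medskip
\noindent\emph{Part (i).} Let $f$ be a function of finitely many digits that takes finitely many values. Lemmas \ref{lem:transfer} and \ref{lem:concentration} show that, for each $\delta>0$,
\begin{equation}\label{eq:average}
\bigg|\frac1b\sum_{i\text{ odd}}f(y_i^*)-\int f\,d\mu\bigg|<\delta
\end{equation}
on a set of density one, and likewise for even $i$. (Closing the string up into a cycle affects only $O(1)$ terms.) For rational $y>1$, take $f(x)=\#\{j\ge0:1<x-j<y\}$. The sum in (\ref{eq:average}) is then $H(y)$, and $\int f\,d\mu=\log_2y$. The case $y<1$ is symmetric.

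For the period, we use $\ell(\gamma)=2\sum_i\log y_i^*$ and $\int\log x\,d\mu=\pi^2/(12\log2)$. For an integer $K\ge2$, the function $\min\{\log x,\log K\}$ is a uniform limit of functions $f$ as above. The truncation changes $\sum_i\log y_i^*$ by at most $\Sigma=\sum_{a_i\ge K}\log a_i$. By Proposition \ref{prop:mixing}, the conditional probability that $a_i=k$, given the earlier digits, is $O(k^{-2})$. Hence
\[
\int e^{\Sigma/2}\,d\mu\le(1+O(K^{-1/2}))^{2b}.
\]
If $K$ is large in terms of $\delta$, it follows that $\mu\{\Sigma>\delta b\}$ is exponentially small in $b$, and Lemma \ref{lem:transfer} applies.

\medskip
\noindent\emph{Part (ii).} We have
\[
H(k)=\sum_{j=1}^{k-1}\#\{i\text{ odd}:a_i\ge j\},\qquad \mu\{a_1\ge j\}=\log_2(1+1/j)\ge1/j.
\]
By Lemma \ref{lem:concentration} with $m=1$, outside a set of measure $O(be^{-cb^\delta})$, the $j$th summand is at least $(1-\delta)b\log_2(1+1/j)$ for every $j\le b^{1-\delta}$. Summing over $j$ gives the bound for $H(k)$. Even positions give the bound for $H(1/k)$, and Lemma \ref{lem:transfer} completes the argument.

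\medskip
\noindent\emph{Part (iii).} We first show that $X$ is not identically zero. Suppose that $y$ has itinerary $Lv$, of length $m$. Adding (\ref{eq:countL}) along the runs of $y$ that lie below $1$ gives $E(y)=\sum_{x\in\O}f_y(x)$, where
\[
f_y(x)=\#\{j\ge0:\tau^j(y)<1,\ 1<x<\tau^{j+1}(y)+1\}.
\]
The point $\tau^{j+1}(y)+1$ has an itinerary of length $m-j$, which for $j=0$ is $Rv$. So $f_y(x)$ depends only on the first $m+1$ letters of $x$, and it vanishes if the first letter is $L$. It depends on the last of these letters only when $x$ begins with $Rv$, and $f_y(RvL)-f_y(RvR)=1$.

Choose $y$ with $c_y\ne0$ and $m$ maximal. Then $X$ is the sum of a fixed function over the subwords of length $m+1$ of a cyclic word. We use this to define $X$ on non-primitive words too. Let $v'$ be a word of length greater than $m$ containing both letters, and consider
\[
X(RvLv')-X(RvRv')-X(LvLv')+X(LvRv').
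\]
Only one subword of length $m+1$ contains both of the varying letters, and the contributions of all the others cancel. So this expression equals $c_y$. Hence there is a word $w$, beginning with $R$ and ending with $L$, such that $X(w)\ne0$.

Next we use an insertion argument. Fix $J\ge1$ and put
\[
u_j=w^{jN}RL^{k_j},\qquad 1\le j\le J.
\]
Take $\gamma\in\P_T$ with $X(\gamma)=0$, and insert $u_j$ at one of the $b(\gamma)$ places where an $L$ is followed by an $R$. Call the resulting cyclic word $\gamma'$. Subwords beginning with $L$ contribute nothing to $X$, so
\[
X(\gamma')=jNX(w)+O(1),
\]
where the implied constant depends only on $X$. Choose $N$ so large that $X(\gamma')$ determines $j$. Then choose $Q_0$ and the exponents $k_j$ so that the digit string of each $u_j$ satisfies $Q_0\le Q(u_j)\le2Q_0$.

By (\ref{eq:gibbs}), we have $\ell(\gamma')\le T':=T+2\log(8Q_0)$ and $\mu(u_j)\le2Q_0^{-2}$. The orbit $\gamma$, the place of insertion and $j$ can be recovered from $\gamma'$ and a marked occurrence of the digit string of $u_j$ at an odd position. By (\ref{eq:average}), all but $o(\#\P_{T'})$ elements of $\P_{T'}$ contain at most $5Q_0^{-2}T'$ such occurrences, for each $j$. The exceptional words, together with the non-primitive ones, number $o(\#\P_T)$, and each contains at most $T'$ occurrences. Since $\#\P_{T'}\sim64Q_0^2\,\#\P_T$, we obtain
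\[
J\,\frac{T}{20}\,\#\{\gamma\in\P_T:X(\gamma)=0,\ b(\gamma)\ge T/20\}\le(320+o(1))\,T\,\#\P_T.
\]
By Lemma \ref{lem:transfer}, the set $\{X=0\}$ has upper density at most $6400/J$. As $J$ is arbitrary, it has density zero.
\end{proof}

\section{Knot groups, Alexander polynomials and dilatation}\label{sec:group}

Throughout this section, $\gamma\in\P$ is fixed and $\Gamma=\pi_1(S^3\setminus\gamma)$. We write $\deg:\Gamma\to\Z$ for the abelianisation.

\subsection{A presentation of the knot group}
Put $x_0=0$ and $x_{n+1}=\infty$, and call the intervals $I_e=(x_e,x_{e+1})$, $0\le e\le n$, \emph{gaps}. Note that $1\in I_p$. Define
\[
\alpha(e)=\#\{i\le p:\pi(i)\le e\},\qquad\beta(e)=p+e-\alpha(e).
\]
The preimages of $I_e$ under the branches $L$ and $R$ lie in $I_{\alpha(e)}$ and $I_{\beta(e)}$, respectively.

\begin{lemma}\label{lem:presentation}
With $g_0=1$, we have
\[
\Gamma=\langle g_1,\ldots,g_n\mid g_e=g_{\alpha(e)}g_p^{-1}g_{\beta(e)},\ 1\le e\le n-1\rangle,
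\]
where $\deg g_e=-e$.
\end{lemma}

\begin{proof}
Let $m_1,\ldots,m_n$ be the meridians at the top of the Lorenz braid and put $P_e=m_1\cdots m_e$. A crossing replaces two adjacent meridians $(m,m')$ by $(mm'm^{-1},m)$. By Artin's theorem \cite[Theorem 2.2]{birman}, $\Gamma$ is presented by equating $P_e$ with the product of the first $e$ meridians at the bottom, for $1\le e\le n-1$.

Fix $e$ and abbreviate $\alpha=\alpha(e)$, $\beta=\beta(e)$. We may perform first the crossings that take strands $p+1,\ldots,\beta$ under strands $\alpha+1,\ldots,p$. These conjugate $m_{p+1},\ldots,m_\beta$ by $u=P_\alpha^{-1}P_p$. The product of the first $e$ meridians then becomes
\[
P_\alpha\,uP_p^{-1}P_\beta u^{-1}=P_\beta P_p^{-1}P_\alpha.
\]
No remaining crossing exchanges positions $e$ and $e+1$, so this product does not change again. Now put $g_e=P_e^{-1}$.
\end{proof}

Let $h_e=g_{\alpha(e)}g_p^{-1}$. Define a square matrix $N$ and a column vector $v$ over $\Z\Gamma$, indexed by $1,\ldots,n-1$, by
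\[
N_{ea}=\delta_{\alpha(e),a}+h_e\,\delta_{\beta(e),a},\qquad v_e=h_e\,\delta_{\beta(e),n}.
\]
Form the Fox Jacobian of the presentation and delete the column of $g_p$. After reordering columns, the result is the matrix $J$ obtained from $I-N$ by replacing column $p$ with $-v$.

\subsection{The product formula}
Define a weight
\[
W(y)=\begin{cases}t^{H(y)}&\text{if }x_1<y<x_n,\\0&\text{otherwise.}\end{cases}
\]
For $\gamma'\in\P$ or $y\in\Q\cap(0,1]$, let $\omega(\gamma')$ or $\omega(y)$ be the product of $W$ over the turning points, with $\omega(1)=1$. If the orbit in question lies in $(x_1,x_n)$, then $\omega(\gamma')=t^{\lk(\gamma,\gamma')}$ and $\omega(y)=t^{E(y)}$. Otherwise the weight is zero. In particular, $\omega(\gamma)=0$. Put
\[
D(t)=\prod_{\gamma'\in\P}(1-\omega(\gamma')),\qquad G(t)=\sum_{y\in\Q\cap(0,1]}\omega(y).
\]

\begin{theorem}\label{thm:formula}
The expressions $D$ and $G$ converge as formal power series, $D$ is a polynomial, and
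\[
\frac{1-t^p}{1-t}\,\Delta_\gamma(t)=D(t)G(t).
\]
\end{theorem}

\begin{proof}
Let $N(t)$, $v(t)$ and $J(t)$ be the images of $N$, $v$ and $J$ under $g\mapsto t^{\deg g}$. Since the deleted generator has degree $-p$, Fox's formula \cite{fox} gives
\[
\det J(t)=\pm t^k\,\frac{1-t^p}{1-t}\,\Delta_\gamma(t)
\]
for some $k\in\Z$.

Regard $N(t)$ as the weighted adjacency matrix of a graph on $I_1,\ldots,I_{n-1}$ whose edges are the inverse branches of $\tau$. An $L$-edge has weight $1$. The $R$-edge from $I_e$ has weight $t^{p-\alpha(e)}$, and by (\ref{eq:countR}) this exponent is $\#(\O\cap(u,u+1))$ for any $u\in I_e$. Along a path, the number of consecutive edges with the same letter is bounded. Moreover, an $R$-edge following an $L$-edge has weight divisible by $t^b$. Hence $\sum_mN(t)^m$ converges formally, and Cramer's rule gives
\[
\det J(t)=-\det(I-N(t))\,\big((I-N(t))^{-1}v(t)\big)_p.
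\]

The first factor is the product of $1-(\text{weight})$ over the primitive closed paths. A closed path uses both letters, and so it determines a unique periodic orbit of $\tau$ lying in the closures of its gaps. This orbit cannot be $\O$. If it were, then, because the branches are increasing, the path would follow $\O$ on one side and would visit $I_0$ or $I_n$. So the orbit lies in the gaps themselves. Conversely, every periodic orbit in $(x_1,x_n)$ gives a closed path. The weights agree by the proof of Lemma \ref{lem:linking}. Thus $\det(I-N(t))=D(t)$.

The second factor is a sum over the paths that start at $I_p$ and end with an $R$-edge into $I_n$. Apply the inverse branches along such a path to the point $1\in I_p$, and let $y$ be the last of the resulting points that lies in $(0,1]$. This gives a bijection between these paths and the rationals $y\in(0,1]$ whose forward orbits lie in $(x_1,x_n)$.

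The edges after $y$ are all $R$-edges, and the exponents of their weights add up to $\#(\O\cap(y,\infty))=n-p+H(y)$. The earlier edges contribute $H(y_i)$ for each of the other turning points of $y$. So the second factor is $t^{n-p}G(t)$. Finally, $D(0)=G(0)=1$, which fixes the sign and the power of $t$.
\end{proof}

\subsection{A bound on the dilatation}
Let $c_1,\ldots,c_k$ be free generators of the fibre group $\ker(\deg)$. Choose $s\in\Gamma$ of degree $1$ and put $\phi(c)=s^{-1}cs$. Then $\lambda(\gamma)$ is the exponential growth rate of $\max_i|\phi^d(c_i)|$ as $d\to\infty$, where $|\cdot|$ is word length \cite[Expos\'e 10]{FLP}. Since $\Delta_\gamma$ is the characteristic polynomial of $\phi$ on homology, we have $\lambda_H(\gamma)\le\lambda(\gamma)$.

To bound $\lambda(\gamma)$, we repeat the previous calculation without abelianising. We use a weighted version of Novikov homology \cite{sikorav}. The use of Fox calculus to measure growth is in the spirit of Fried \cite{fried}.

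\begin{proposition}\label{prop:upper}
Let $0<r<1$. Suppose that, at $t=r$, we have $\sum_{\gamma'}\omega(\gamma')<\infty$ and $G(r)<2$. Then $\lambda(\gamma)\le1/r$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring of real formal sums $\sum_{g\in\Gamma}a_gg$ such that $\deg$ is bounded below on the support and the norm $\sum|a_g|r^{\deg g}$ is finite.

By the first hypothesis, $D$ has no zeros in $|t|\le r$, so $\sum_mN(r)^m$ converges. The entries of $N$ have non-negative coefficients, so the norms of the entries of $N^m$ are the entries of $N(r)^m$. Hence $I-N$ is invertible over $\Lambda$.

The matrix $(I-N)^{-1}J$ is the identity with column $p$ replaced by $-(I-N)^{-1}v$. By the proof of Theorem \ref{thm:formula}, the $p$th entry of $(I-N)^{-1}v$ is a sum of group elements, one of degree $n-p+E(y)$ for each $y$ with $\omega(y)\ne0$. Dividing by the term with $y=1$ leaves $1+\xi$, where $\xi$ is supported in positive degrees and has norm $G(r)-1<1$. This is invertible in $\Lambda$, and so $J$ is invertible.

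The group $H_1(\Gamma;\Lambda)$ can be computed from any presentation of $\Gamma$. If a generator $g$ has non-zero degree, then $g-1$ is invertible in $\Lambda$. In that case, $H_1(\Gamma;\Lambda)$ is the cokernel of the Fox Jacobian, acting on row vectors, with the column of $g$ deleted. Taking $g=g_p$ gives $H_1(\Gamma;\Lambda)=0$.

Now use the presentation with generators $s,c_1,\ldots,c_k$ and relations $c_i=s\phi(c_i)s^{-1}$, and delete the column of $s$. This leaves $I-sF$, where $F=(\partial\phi(c_i)/\partial c_j)$. Its cokernel vanishes, so $U(I-sF)=I$ for some matrix $U$ over $\Lambda$. The degrees occurring in $U$ are bounded below, so comparing homogeneous parts gives $U=\sum_{d\ge0}(sF)^d$.

By the chain rule, $(sF)^d=s^d(\partial\phi^d(c_i)/\partial c_j)$. There is no cancellation in the Fox derivatives of a reduced word, so the norms of the entries in row $i$ of this matrix add up to $r^d|\phi^d(c_i)|$. Therefore $\sum_dr^d|\phi^d(c_i)|<\infty$ for each $i$, which proves the result.
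\end{proof}

\section{Periodic orbits and zeta functions}\label{sec:zeta}

From now on, $\gamma$ lies in the set $\G$ of Theorem \ref{thm:equi}, and limits are taken as $\ell(\gamma)\to\infty$. A statement holds \emph{eventually} if it holds for all but finitely many $\gamma\in\G$.

Given $\sigma>1$, put $r=2^{-\sigma/b}$ and
\[
S_k=\sup\{|W(y)|:k\le y^*\le k+1,\ |t|\le r\}.
\]
Clearly $S_k\le1$. The next lemma shows that the cusp makes a uniformly small contribution.

\begin{lemma}\label{lem:cusp}
For each $\sigma>1$, we have
\[
\lim_{K\to\infty}\limsup_{\gamma}\sum_{k\ge K}S_k=0,\qquad r^p+r^{n-p}=o(1/b).
\]
In particular, $\sum_kS_k=O(1)$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $(1-\delta)^2\sigma>1$ and put $K_0=\lfloor b^{1-\delta}\rfloor$. By Theorem \ref{thm:equi}(ii), eventually $S_k\le k^{-(1-\delta)\sigma}$ for all $k\le K_0$.

If $K_0<k<x_n$, then the run starting at $x_n$ meets each interval $(j,j+1)$ with $K_0\le j<k$. So $H(k)\ge H(K_0)+k-K_0$. The run starting at $x_1$ gives the same estimate on the other side of $1$. Hence
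\[
\sum_{k>K_0}S_k\le\frac{K_0^{-(1-\delta)\sigma}}{1-r}=O\big(b^{1-(1-\delta)^2\sigma}\big)=o(1).
\]
This proves the first claim. The second follows from $p\ge H(1/K_0)$ and $n-p\ge H(K_0)$.
\end{proof}

\begin{lemma}\label{lem:summable}
Let $\sigma>2$ and $\epsilon>0$. There is a finite subset of $\P\sqcup(\Q\cap(0,1])$ such that, eventually, the sum of $|\omega|$ over its complement is less than $\epsilon$ for all $|t|\le r$.
\end{lemma}

\begin{proof}
Let $k=(k_1,\ldots,k_m)$ be a string. For $u\in[k_m,k_m+1]$, consider the points $y_1,\ldots,y_m$ that lie alternately on the two sides of $1$ and satisfy $y_i^*=[k_i;\ldots,k_{m-1},u]$. Let $M^\pm(k)$ be the supremum of $\prod_i|W(y_i)|$ over $u$ and over $|t|\le r$, where the sign records the side on which $y_1$ lies.

We have $M^\pm(k)\le\prod_iS_{k_i}$. Also $\prod_iy_i^*\ge Q(k)$, so Theorem \ref{thm:equi}(i) gives $\limsup_\gamma M^\pm(k)\le Q(k)^{-\sigma}$. Put $M_m=\max_\pm\sum_kM^\pm(k)$, summing over strings of length $m$. By Lemma \ref{lem:cusp} and (\ref{eq:gibbs}),
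\[
\limsup_\gamma M_m\le\sum_kQ(k)^{-\sigma}\le3\max_kQ(k)^{2-\sigma}.
\]
The right-hand side is less than $1/2$ for some $m=m_0$. Since $M_{m+m'}\le M_mM_{m'}$, there is a constant $C$ such that, eventually, $M_m\le C2^{-m/m_0}$ for all $m$.

Each periodic orbit and each rational in $(0,1)$ is determined by a string $k$, and its weight has modulus at most $M^+(k)$ or $M^-(k)$, respectively. The estimate on $M_m$ deals with long strings. Lemma \ref{lem:cusp} deals with strings of bounded length that contain a large digit.
\end{proof}

\begin{proposition}\label{prop:convergence}
Uniformly on compact subsets of $\{\re\,z>2\}$, we have
\[
D(2^{-z/b})\to\frac{Z(z/2)}{Z(z/2+1)},\qquad G(2^{-z/b})\to\frac{\zeta(z-1)}{\zeta(z)}.
\]
\end{proposition}

\begin{proof}
At $t=2^{-z/b}$, (\ref{eq:linking-limit}) gives $\omega(\gamma')\to e^{-z\ell(\gamma')/2}$ and $\omega(y)\to\den(y)^{-z}$. Lemma \ref{lem:summable} allows us to pass to the limit term by term. Finally, $\prod_{\gamma'}(1-e^{-s\ell(\gamma')})=Z(s)/Z(s+1)$ and
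\[
\sum_{y\in\Q\cap(0,1]}\den(y)^{-z}=\sum_{q=1}^\infty\frac{\varphi(q)}{q^z}=\frac{\zeta(z-1)}{\zeta(z)},
\]
where $\varphi$ is Euler's function.
\end{proof}

The lower bound in the next proof adapts Bohr's use of Kronecker's theorem to find zeros of Dirichlet series.

\begin{proof}[Proof of Theorem \ref{thm:dilatation}]
Let $\sigma>z_0$ and $r=2^{-\sigma/b}$. Then $G(r)\to\zeta(\sigma-1)/\zeta(\sigma)<2$. By Lemma \ref{lem:summable} and Proposition \ref{prop:upper}, eventually $\lambda(\gamma)^b\le2^\sigma$. Hence $\limsup\lambda(\gamma)^b\le2^{z_0}$.

For the lower bound, let $A\subset\Q\cap(0,1)$ be finite. Push normalised Lebesgue measure on $[0,2\pi]$ forward under the map
\[
\theta\mapsto(e^{i\theta E_\gamma(y)})_{y\in A}.
\]
By Theorem \ref{thm:equi}(iii), each non-trivial Fourier coefficient of the image measure is eventually zero. So these measures converge to Haar measure on the torus, and every neighbourhood of $(-1,\ldots,-1)$ eventually meets the image of the map. By a diagonal argument, we can choose $\theta_\gamma$ so that $e^{i\theta_\gamma E_\gamma(y)}\to-1$ for every $y\in\Q\cap(0,1)$.

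Lemma \ref{lem:summable} now gives
\[
G(e^{i\theta_\gamma}2^{-z/b})\to2-\frac{\zeta(z-1)}{\zeta(z)},
\]
locally uniformly on $\{\re\,z>2\}$. The limit is non-constant and vanishes at $z_0$. By Hurwitz's theorem, $G$ has zeros $t_\gamma$ with $|t_\gamma|^b\to2^{-z_0}$. By Theorem \ref{thm:formula}, these are zeros of $\Delta_\gamma$. The Alexander polynomial is reciprocal, so $1/t_\gamma$ is also a zero. Thus $\liminf\lambda_H(\gamma)^b\ge2^{z_0}$.

Since $\lambda_H\le\lambda$, both limits exist and equal $2^{z_0}$. The statement in terms of $\ell(\gamma)$ follows from Theorem \ref{thm:equi}(i).
\end{proof}

The points $1+\rho$ lie outside the half-plane of Proposition \ref{prop:convergence}. To reach them, we need the following bound, which is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:bound}
For $\gamma\in\G$, the functions $z\mapsto(DG)(2^{-z/b})$ are uniformly bounded on each compact subset of $\{\re\,z>1\}$.
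\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:limit} and Corollary \ref{cor:riemann}]
By Theorem \ref{thm:formula}, $DG$ is a polynomial, so the functions in Theorem \ref{thm:bound} are entire. They converge for $\re\,z>2$ by Proposition \ref{prop:convergence}. By Vitali's theorem, they converge locally uniformly for $\re\,z>1$, and the limit is the analytic continuation of
\[
\frac{Z(z/2)}{Z(z/2+1)}\,\frac{\zeta(z-1)}{\zeta(z)}.
\]
By Lemma \ref{lem:cusp}, $1-2^{-zp/b}\to1$ locally uniformly on the same half-plane. Theorem \ref{thm:limit} now follows from Theorem \ref{thm:formula}.

For $\re\,z>1$, the functions $Z(z/2+1)$ and $\zeta(z)$ are holomorphic and non-zero. By Proposition \ref{prop:selberg}, the only zero of $Z(z/2)$ is the simple zero at $z=2$, and this cancels the pole of $\zeta(z-1)$. So the zeros of the limit are the points $1+\rho$, with the multiplicities of $\rho$. The corollary follows from Hurwitz's theorem.
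\end{proof}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:proof}

We will write $DG$ as a difference of two determinants of size $2b+2$, and bound them using Hadamard's inequality. The operator involved is a finite-dimensional analogue of Mayer's transfer operator \cite{mayer}. The idea of working with the jumps of the weight comes from the kneading determinants of Baladi and Ruelle \cite{BR}.

\subsection{A transfer operator}
For $k\ge1$, define
\[
\iota_k(y)=\begin{cases}y+k&\text{if }y<1,\\ y/(1+ky)&\text{if }y>1.\end{cases}
\]
Thus $\iota_k(y)$ starts a block of $k$ points on the other side of $1$ which leads to $y$, and $k<\iota_k(y)^*<k+1$.

Let $Y\subset\O$ be the set of the $2b$ turning points of $\gamma$. Let $V$ be the space of functions that are constant on each component of $(0,\infty)\setminus(Y\cup\{1\})$. Define
\[
(\A\psi)(y)=\sum_{k\ge1}W(\iota_ky)\,\psi(\iota_ky),
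\]
which is a finite sum. If $\iota_k(y)\in\O$ then $y\in Y$, so $\A$ maps $V$ to itself. Let $\chi\in V$ be the indicator function of $(0,1)$, and define a functional on $V$ by $\varepsilon(\psi)=\psi(1-)+\psi(1+)$.

\begin{lemma}\label{lem:determinants}
We have $D=\det(I-\A)$ and
\[
DG=\det(I-\A+\chi\otimes\varepsilon)-\det(I-\A).
\]
\end{lemma}

\begin{proof}
In the basis of indicator functions, $\A$ is the adjacency matrix of a graph whose vertices are the components of $(0,\infty)\setminus(Y\cup\{1\})$. Whenever $\iota_k(C)\subset(x_1,x_n)$, there is an edge from the component $C$ to the component containing $\iota_k(C)$. Its weight is the constant value of $W$ on $\iota_k(C)$. By (\ref{eq:countR}), the weight of a path of length $3$ is divisible by $t^b$, so the expansions below converge formally.

As in the proof of Theorem \ref{thm:formula}, a closed path determines a periodic orbit of $\tau$ whose turning points lie in the closures of its vertices. This orbit is not $\O$, since a path following $\O$ on one side would leave $(x_1,x_n)$ at $x_1$ or at $x_n$. So the primitive closed paths correspond to the orbits $\gamma'$ in $(x_1,x_n)$, and their weights are $\omega(\gamma')$. This proves the first identity.

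Next, $\varepsilon(\chi)=1$. We have $\iota_k(1-)=k+1$ and $\iota_k(1+)=1/(k+1)$, and these are the possible last turning points of a rational. Hence, for $m\ge1$, $\varepsilon(\A^m\chi)$ is the sum of $\omega(y)$ over the rationals $y\in(0,1)$ with $m$ turning points. Therefore $G=\varepsilon((I-\A)^{-1}\chi)$. The second identity follows from the formula for the determinant of a rank one perturbation.
\end{proof}

\subsection{Bounds on the determinants}
Fix a compact subset of $\{\re\,z>1\}$, and choose $\sigma>1$ so that $\re\,z\ge\sigma$ on this set. Put $t=2^{-z/b}$. Then $|t|\le r$, $|t|^b\le1/2$ and $|1-t|=O(1/b)$. Here and below, the implied constants depend only on the compact set.

As coordinates on $V$, we take the $2b$ jumps
\[
j_y(\psi)=\psi(y+)-\psi(y-),\qquad y\in Y,
\]
and the two values $\psi(1\pm)$. The corresponding basis consists of indicator functions of intervals, up to sign, so each basis element has supremum norm $1$.

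For $y\in Y$, let $y^-\in Y$ be the preceding turning point of $\gamma$. This is the only one of the points $\iota_k(y)$ that lies in $Y$. Writing $j_x(W)$ for the jump of $W$ at $x$, we therefore have
\begin{equation}\label{eq:jump}
j_y(\A\psi)=W(y^-+)\,j_{y^-}(\psi)+\sum_{k\ge1}j_{\iota_ky}(W)\,\psi(\iota_ky-).
\end{equation}
For $x\notin\{x_1,x_n\}$, we have $|j_x(W)|\le|1-t|\,|W(x)|$. The jumps of $W$ at $x_1$ and $x_n$ have moduli $|t|^{p-1}$ and $|t|^{n-p-1}$. By Lemma \ref{lem:cusp}, the sum in (\ref{eq:jump}) is thus bounded by
\[
\bigg(|1-t|\sum_kS_k+r^{p-1}+r^{n-p-1}\bigg)\|\psi\|_\infty=O(1/b)\,\|\psi\|_\infty.
\]
Similarly, $|(\A\psi)(1\pm)|\le\sum_kS_k\|\psi\|_\infty=O(1)\|\psi\|_\infty$.

Let $\Pi$ be the operator given by the first term in (\ref{eq:jump}), with zero rows and columns for the two values. It is a weighted cyclic permutation of the jumps, with weights of modulus at most $1$. One weight is $W(x_n+)=0$, so $\Pi$ is nilpotent and $\det(I-\Pi)=1$.

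Any three consecutive turning points include a pair $y^->1>y$. For such a pair, (\ref{eq:countR}) gives
\[
|W(y^-+)W(y+)|\le|t|^{\#(\O\cap(y,y^-])}\le|t|^b\le1/2.
\]
In the supremum norm on coordinates, we therefore have $\|\Pi\|\le1$ and $\|\Pi^3\|\le1/2$. Hence $\|(I-\Pi)^{-1}\|\le6$.

Let $\eta\in\{0,1\}$. The operator $\chi\otimes\varepsilon$ has a single non-zero row, that of the value $\psi(1-)$, and its entries are bounded. Since $(I-\Pi)^{-1}$ does not mix jumps with values, we can write
\[
I-\A+\eta\,\chi\otimes\varepsilon=(I-\Pi)(I-B),
\]
where the entries of $B$ are $O(1/b)$ in the $2b$ jump rows and $O(1)$ in the two value rows.

Divide the two value rows of $I-B$ by $\sqrt b$, and multiply the two value columns by $\sqrt b$. This does not change the determinant. Each value row now has Euclidean norm $O(1)$. Each jump row has squared norm at most
\[
(1+O(1/b))^2+2b\cdot O(1/b^2)+2\cdot O(1/b)=1+O(1/b).
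\]
Hadamard's inequality gives
\[
|\det(I-\A+\eta\,\chi\otimes\varepsilon)|\le O(1)\,(1+O(1/b))^{b}=O(1).
\]
Together with Lemma \ref{lem:determinants}, this completes the proof of Theorem \ref{thm:bound}. \qed

\begin{remark}
The same estimates describe the zeros on a large scale. By Lemma \ref{lem:summable} and Theorem \ref{thm:formula}, $\Delta_\gamma$ is uniformly bounded on the circle $|t|=2^{-3/b}$. So its $k$th coefficient is $O(2^{3k/b})$. Since $\Delta_\gamma\equiv1-t\pmod{t^b}$ and $\Delta_\gamma(1)\ne0$, its degree $d$ is at least $b$. The logarithm of the sum of the moduli of the coefficients is therefore $O(d/b+\log d)=o(d)$. By the Erd\H{o}s--Tur\'an inequality \cite{ET}, the arguments of the zeros become uniformly distributed. With Theorem \ref{thm:dilatation}, this shows that the zeros equidistribute to Lebesgue measure on the unit circle.
\end{remark}

\begin{remark}
Corollary \ref{cor:riemann} reformulates the Riemann hypothesis but gives no new information about it. We have not described the zeros in the strip $0\le\re\,z\le1$, where Lemma \ref{lem:cusp} does not apply. The ordering of the knots by their period for the modular flow is also essential to that lemma. We make no claim about Lorenz knots ordered by word length, or about Dehornoy's problem for general flows.
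\end{remark}

\end{document}
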